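\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{TheoremLetter}{Theorem}
\renewcommand{\theTheoremLetter}{\Alph{TheoremLetter}}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem*}{Problem}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[The range of sparse bounds]{The range of sparse bounds for the\\ strong maximal function}
\author{Claude}
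\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1\le r,s<\infty$. We prove that the dyadic strong maximal function in the plane is dominated by $(r,s)$ sparse forms over rectangles if and only if $r>1$. We also show that $(L\log^\alpha L,1)$ forms dominate it when $\alpha>2$ and do not when $\alpha<3/2$. The positive results come from a pointwise estimate.
\end{abstract}

\maketitle

\section{Introduction}

Sparse domination compares an operator with a positive sum of local averages. The model case is the maximal function over dyadic cubes, for which a stopping time argument gives
\[
M_{\D}f\lesssim\sum_{Q\in\mathcal S}\av{|f|}_Q\one_Q,\qquad \av{f}_Q=\frac1{|Q|}\int_Qf,
\]
with a collection $\mathcal S$ that is sparse in the following sense.

\begin{definition}
A collection $\mathcal S$ is $\eta$-sparse if there are pairwise disjoint sets $E(R)\subseteq R$, $R\in\mathcal S$, with $|E(R)|\ge\eta|R|$.
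\end{definition}

Since Lerner's proof of the $A_2$ theorem \cite{Lerner}, such estimates have become a standard tool in one-parameter theory; see \cite{LN}. Often they are available only for bilinear forms and with larger averages. For a Young function $\phi$ we write
\[
\av{f}_{R,\phi}=\inf\{\nu>0:\av{\phi(|f|/\nu)}_R\le1\}.
\]
We abbreviate this to $\av{f}_{R,r}$ when $\phi(t)=t^r$, and we put $\phi_\alpha(t)=t\log^\alpha(e+t)$.

This paper concerns the dyadic strong maximal function
\[
\M_Sf=\sup_R\av{|f|}_R\one_R,
\]
where $R$ runs over the dyadic rectangles of $\mathbb R^2$. We say that $\M_S$ has a \emph{$(\phi,\psi)$ sparse bound} if there are $C,\eta>0$ such that
\begin{equation}\label{eq:sparse}
\int\M_Sf\,|g|\le C\sup_{\mathcal S}\sum_{R\in\mathcal S}\av{f}_{R,\phi}\av{g}_{R,\psi}|R|
\end{equation}
for all bounded, compactly supported $f$ and $g$. The supremum is over $\eta$-sparse collections of dyadic rectangles.

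Barron, Conde-Alonso, Ou and Rey \cite{BCOR} proved that $\M_S$ has no $(1,1)$ sparse bound, and no $(\phi_\alpha,1)$ bound for $\alpha<1/2$. They asked what happens for $(r,1)$ with $r>1$, and for $(\phi_\alpha,1)$ with $\alpha\ge1/2$. Negative results were later obtained for Zygmund and flag maximal functions by Flores, Li and Ward \cite{FLW}, and for the bi-parameter Hilbert transform by Hu \cite{Hu}. The known positive results have a different form. Barron and Pipher \cite{BP} bound bi-parameter singular integrals using averages of square functions. Conde-Alonso, Lorist and Rey \cite{CLR} bound $\M_S$ by a maximal median operator applied to a sparse maximal operator. We know of no earlier case of \eqref{eq:sparse} with exponents satisfying $1/r+1/s>1$.

Our main result decides every pair of finite exponents.

\begin{TheoremLetter}\label{thm:A}
Let $1\le r,s<\infty$. Then $\M_S$ has an $(r,s)$ sparse bound if and only if $r>1$.
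\end{TheoremLetter}

So the failure found in \cite{BCOR} persists however large the exponent on $g$ is, and disappears as soon as the exponent on $f$ exceeds $1$. In fact, the transition takes place in the logarithmic scale.

\begin{TheoremLetter}\label{thm:B}
\leavevmode
\begin{enumerate}
\item[(i)] If $\alpha>2$, then $\M_S$ has a $(\phi_\alpha,1)$ sparse bound, with $\eta=1/2$.
\item[(ii)] If $\phi(t)=o(t\log^{3/2}t)$ as $t\to\infty$, then $\M_S$ has no $(\phi,1)$ sparse bound.
\end{enumerate}
\end{TheoremLetter}

This answers the question of \cite{BCOR} for all powers, and for all $\alpha$ outside $[3/2,2]$. We do not settle the values of $\alpha$ in that interval.

The main difficulty in (i) is that the level sets of $\M_Sf$ have to be covered completely, since $g$ may be concentrated on any set that is missed. The selection procedure of C\'ordoba and Fefferman \cite{CF} does not achieve this. We treat the horizontal scale as time, and postpone the selection of a rectangle until its average is about to become too small. As in Doob's crossing inequality, each selection is then paid for by the movement of a martingale. This controls the total area of the selected rectangles by an $L\log L$ integral of $f$ over a union of rectangles. A second argument shows that, up to a logarithm, the mean of $f$ on such a union is controlled by its means on the rectangles containing the members of the union.

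Our counterexamples are built from finitely many coins, which the two variables reveal in different orders. Both use a string of coins read from opposite ends, which plays the role of the point sets of \cite{BCOR}. For (ii) we attach these strings to the leaves of a branching process. This process is modelled on Carleson's counterexample for the bi-disc \cite{Carleson}; see also \cite{Tao}.

In Section \ref{sec:upper} we prove the positive results, assuming two statements about rectangles that are established in Section \ref{sec:cover}. Section \ref{sec:examples} contains the counterexamples. In Section \ref{sec:ext} we give extensions, a two-weight application, and open questions.

\section{Upper bounds for $\M_S$}\label{sec:upper}

Let $Q_0=[0,1)^2$. Let $\D_n$ consist of the dyadic rectangles in $Q_0$ whose sides have length at least $2^{-n}$, and let $\M_n$ be the corresponding maximal operator. No implied constant will depend on $n$. A \emph{step function} is a non-negative function on $Q_0$ that is constant on the dyadic squares of side $2^{-n}$.

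We write $\sh(\G)$ for the union of a collection $\G$. A non-negative sequence $(c_R)_{R\in\D_n}$ is \emph{$\Lambda$-Carleson} if
\[
\sum_{R\in\G}c_R|R|\le\Lambda|\sh(\G)|\qquad\text{for all }\G\subseteq\D_n.
\]
We shall use the Jessen--Marcinkiewicz--Zygmund inequality \cite{JMZ,CF}:
\begin{equation}\label{eq:JMZ}
|\{\M_Sh>\lambda\}|\lesssim\int\frac{|h|}\lambda\log\Bigl(e+\frac{|h|}\lambda\Bigr).
\end{equation}

Our pointwise estimate is the following.

\begin{theorem}\label{thm:pointwise}
Let $\alpha>2$. For every step function $f$ there is a $C_\alpha$-Carleson sequence $(c_R)$ such that
\[
\M_nf\le\sum_{R\in\D_n}c_R\av{f}_{R,\phi_\alpha}\one_R\qquad\text{on }Q_0.
\]
\end{theorem}

It rests on the next two theorems, which are proved in Section \ref{sec:cover}.

\begin{theorem}\label{thm:cover}
For every step function $u$ and every $\lambda>0$ there is a collection $\F(u,\lambda)\subseteq\D_n$ with the following properties.
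\begin{enumerate}
\item[(F.1)] It covers $\{\M_nu>\lambda\}$, and $\av{u}_R>\lambda/2$ for each of its members.
\item[(F.2)] For every $\G\subseteq\F(u,\lambda)$ there is a union $\Omega'$ of rectangles of $\D_n$, each containing a member of $\G$, such that $|\Omega'|\lesssim|\sh(\G)|$ and
\[
\sum_{R\in\G}|R|\lesssim|\sh(\G)|+\int_{\Omega'}\frac u\lambda\log\Bigl(1+\frac u\lambda\Bigr).
\]
\end{enumerate}
\end{theorem}

Given a step function $f$ and $\mu>0$, put
\[
\A_\mu=\{R\in\D_n:\av{f}_{R'}\le\mu\text{ whenever }R\subseteq R'\in\D_n\}.
\]
A rectangle of $\D_n$ that contains a member of $\A_\mu$ is again in $\A_\mu$. We call any union of members of $\A_\mu$ a \emph{$\mu$-set}.

\begin{theorem}\label{thm:ancestors}
Let $\Omega$ be a $\mu$-set.
\begin{enumerate}
\item[(A.1)] For $L\ge1$ we have $\int_\Omega\min(f,e^L\mu)\le100L\mu|\Omega|$.
\item[(A.2)] For $0<\varepsilon<1$ there is a $\mu$-set $\widetilde\Omega$, with $|\widetilde\Omega|\le\varepsilon^{-2}|\Omega|$, that contains every $R\in\D_n$ with $|R\cap\Omega|>2\varepsilon|R|$.
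\end{enumerate}
\end{theorem}

\subsection{The pointwise estimate}

For $k\in\mathbb Z$ and $m\ge0$ let $L_m=2^m$ and $\lambda_{k,m}=2^{k-1}(m+1)^{-2}$. Define
\[
u_{k,0}=f\one_{\{f\le e2^k\}},\qquad
u_{k,m}=f\one_{\{e^{L_m/2}2^k<f\le e^{L_m}2^k\}}\quad(m\ge1),
\]
and
\[
\F_{k,m}=\F(u_{k,m},\lambda_{k,m})\cap\A_{2^{k+1}}.
\]
A member $R$ of $\F_{k,m}$ satisfies $\lambda_{k,m}/2<\av f_R\le2^{k+1}$. Hence, for fixed $m$, only finitely many of these collections are non-empty.

\begin{proposition}\label{prop:carleson}
Fix $m$, and let $\G_k\subseteq\F_{k,m}$ for $k\in\mathbb Z$. Then
\[
\sum_k\sum_{R\in\G_k}|R|\lesssim(m+1)^34^m\Bigl|\bigcup_k\sh(\G_k)\Bigr|.
\]
\end{proposition}

\begin{proof}
Write $L=L_m$, $K=(m+1)^2L^2$ and $\Omega_k=\sh(\G_k)$. The set $\Omega'$ that (F.2) attaches to $\G_k$ is a $2^{k+1}$-set. Also $u_{k,m}\le\min(f,e^L2^{k+1})$ and $\log(e+2u_{k,m}/\lambda_{k,m})\lesssim L$. So (F.2) and (A.1) give
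\begin{equation}\label{eq:onelevel}
\sum_{R\in\G_k}|R|\lesssim|\Omega_k|+\frac L{\lambda_{k,m}}\,L2^k|\Omega'|\lesssim K|\Omega_k|.
\end{equation}

We claim that, for $j\ge1$,
\begin{equation}\label{eq:twolevels}
|\Omega_k\cap\Omega_{k+j}|\le CK2^{-j/4}\bigl(|\Omega_k|+|\Omega_{k+j}|\bigr).
\end{equation}
Apply (A.2) to the $2^{k+1}$-set $\Omega_k$, with $\varepsilon=2^{-j/4}$. A member $R$ of $\G_{k+j}$ that is not contained in $\widetilde\Omega$ has $|R\cap\Omega_k|\le2\varepsilon|R|$. By \eqref{eq:onelevel}, these members contribute $O(\varepsilon K|\Omega_{k+j}|)$ to the left side of \eqref{eq:twolevels}.

The other members lie in $\{\M_S(u\one_{\widetilde\Omega})>\lambda/2\}$, where $u=u_{k+j,m}$ and $\lambda=\lambda_{k+j,m}$. We have $u\le\min(f,e^{L+j}2^{k+1})$. By \eqref{eq:JMZ} and (A.1), the measure of this set is at most a constant times
\[
\frac L\lambda\int_{\widetilde\Omega}u\lesssim\frac L\lambda(L+j)2^k\varepsilon^{-2}|\Omega_k|
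\lesssim K(1+j)2^{-j/2}|\Omega_k|.
\]
This proves \eqref{eq:twolevels}.

Choose an integer $N\lesssim m+1$ with $\sum_{j\ge N}CK2^{-j/4}\le1/4$. If $k$ and $k'$ range over one residue class modulo $N$, then
\[
\Bigl|\bigcup_k\Omega_k\Bigr|\ge\sum_k|\Omega_k|-\sum_{k<k'}|\Omega_k\cap\Omega_{k'}|\ge\frac12\sum_k|\Omega_k|.
\]
Summing over the $N$ classes and using \eqref{eq:onelevel} gives the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pointwise}]
Suppose that $2^k<\M_nf(z)\le2^{k+1}$. Since $f=\sum_mu_{k,m}$ and $\sum_m\lambda_{k,m}<2^k$, there is an $m$ with $\M_nu_{k,m}(z)>\lambda_{k,m}$. By (F.1), $z$ lies in a member of $\F(u_{k,m},\lambda_{k,m})$. Every rectangle of $\D_n$ containing $z$ belongs to $\A_{2^{k+1}}$, so this member is in $\F_{k,m}$. Therefore
\begin{equation}\label{eq:coversum}
\M_nf\le\sum_{m\ge0}\sum_k2^{k+1}\sum_{R\in\F_{k,m}}\one_R.
\end{equation}

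Next we check that
\begin{equation}\label{eq:orliczlower}
\av f_{R,\phi_\alpha}\gtrsim_\alpha L_m^\alpha\lambda_{k,m}\qquad(R\in\F_{k,m}).
\end{equation}
For $m=0$ this follows from (F.1), because $\phi_\alpha(t)\ge t$. For $m\ge1$ let $\nu=cL_m^\alpha\lambda_{k,m}$ with $0<c\le1$. Where $u_{k,m}\ne0$ we have
\[
\log(e+f/\nu)\ge\log(e+e^{L_m/2}L_m^{-\alpha})\gtrsim_\alpha L_m.
\]
Hence $\av{\phi_\alpha(f/\nu)}_R\gtrsim_\alpha L_m^\alpha\av{u_{k,m}}_R/\nu\ge1/(2c)$. Taking $c$ small gives \eqref{eq:orliczlower}.

By \eqref{eq:coversum} and \eqref{eq:orliczlower}, the desired inequality holds with a constant multiple of
\[
c_R=\sum_{(k,m):\,R\in\F_{k,m}}(m+1)^22^{-\alpha m}.
\]
By Proposition \ref{prop:carleson}, the Carleson constant of this sequence is at most a constant times $\sum_m(m+1)^52^{(2-\alpha)m}$, which is finite.
\end{proof}

\subsection{From Carleson sequences to sparse forms}

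The next lemma uses the selection of \cite{CF}, in the order that is also used in \cite{CLR}.

\begin{lemma}\label{lem:select}
Let $(c_R)$ be $\Lambda$-Carleson and let $\kappa_R\ge0$ for $R\in\D_n$. There is a $\frac12$-sparse collection $\mathcal S\subseteq\D_n$ with
\[
\sum_{R\in\D_n}c_R\kappa_R|R|\lesssim\Lambda\sum_{R\in\mathcal S}\kappa_R|R|.
\]
\end{lemma}

\begin{proof}
Examine the rectangles in order of decreasing $\kappa_R$. Put $R$ in $\mathcal S$ if at most half of it is covered by the rectangles already chosen. Then $\mathcal S$ is $\frac12$-sparse.

Let $V_t$ be the union of the chosen rectangles with $\kappa_R>t$. Every $R$ with $\kappa_R>t$ is contained in $\{\M_S\one_{V_t}>1/2\}$. By \eqref{eq:JMZ},
\[
\sum_{\kappa_R>t}c_R|R|\lesssim\Lambda|V_t|\le\Lambda\sum_{R\in\mathcal S,\ \kappa_R>t}|R|.
\]
Now integrate over $t>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(i) and of sufficiency in Theorem \ref{thm:A}]
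By monotone convergence, it suffices to treat the maximal operator over rectangles with sides between $2^{-l}$ and $2^l$, uniformly in $l$. This operator acts separately on each dyadic square of side $2^l$. After rescaling, we must therefore bound $\int_{Q_0}\M_nf\,|g|$.

Replace $|f|$ by its averages over the squares of side $2^{-n}$. This leaves $\M_nf$ unchanged, and by Jensen's inequality it does not increase $\av f_{R,\phi_\alpha}$ for $R\in\D_n$. Integrate the estimate of Theorem \ref{thm:pointwise} against $|g|$, and apply Lemma \ref{lem:select} with $\kappa_R=\av f_{R,\phi_\alpha}\av{|g|}_R$. This proves Theorem \ref{thm:B}(i).

Finally, $\av f_{R,\phi_3}\lesssim_r\av f_{R,r}$ for $r>1$, and $\av{|g|}_R\le\av g_{R,s}$.
\end{proof}

\section{Construction of the covering collections}\label{sec:cover}

In this section all intervals are dyadic subintervals of $[0,1)$ of length at least $2^{-n}$, and $\widehat I$ is the parent of $I$. We write $\E_t$ for averaging in the variable $x$ over the dyadic intervals of length $2^{-t}$. Martingales and stopping times refer to this filtration, with $y$ fixed.

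\subsection{Delayed selection and the proof of Theorem \ref{thm:cover}}

To each interval $I$ we attach a family $\mathcal J(I)$ of disjoint intervals, said to be \emph{pending at $I$}. We proceed from larger to smaller $I$, with the convention that nothing is pending at the parent of $[0,1)$.

An interval $J\in\mathcal J(\widehat I)$ \emph{expires at $I$} if $\av u_{I\times J}\le\lambda/2$. We let $\mathcal J(I)$ consist of the maximal intervals in
\[
\{J\in\mathcal J(\widehat I):J\text{ does not expire at }I\}\ \cup\ \{J:\av u_{I\times J}>\lambda\}.
\]
Define
\[
\F(u,\lambda)=\{\widehat I\times J:J\text{ expires at }I\}\ \cup\ \{I\times J:|I|=2^{-n},\ J\in\mathcal J(I)\}.
\]
Note that a pending interval which is absorbed by a larger one produces no rectangle.

\begin{proof}[Proof of \textup{(F.1)}]
If $J$ is pending at $I$, then $\av u_{I\times J}>\lambda/2$. This gives the bound on the averages.

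Now let $(x,y)\in I\times J$, where $\av u_{I\times J}>\lambda$. Then $y$ lies in an interval pending at $I$. As $I$ shrinks towards $x$, this remains true until the pending interval containing $y$ expires or $|I|$ reaches $2^{-n}$. In either case a member of $\F(u,\lambda)$ contains $(x,y)$.
\end{proof}

\begin{proof}[Proof of \textup{(F.2)}]
Let $\Omega=\sh(\G)$. The members of width $2^{-n}$ are pairwise disjoint, so their total area is at most $|\Omega|$.

For each remaining $R=\widehat I\times J\in\G$, fix a child $I$ at which $J$ expires. Let $I^+\supseteq\widehat I$ be the largest interval such that $J$ is pending at every interval between $\widehat I$ and $I^+$, inclusive. Put $R^-=I\times J$ and $R^+=I^+\times J$. Then
\begin{equation}\label{eq:drop}
\av u_{R^+}>\lambda,\qquad\av u_{R^-}\le\lambda/2.
\end{equation}

Given $(x,y)$, let $I_t$ be the interval of length $2^{-t}$ containing $x$. Let $J_t$ be the member of $\mathcal J(I_t)$ containing $y$, or $\emptyset$ if there is none. Put $\tau_0=0$, and let $\tau_{i+1}$ be the first $t>\tau_i$ with $J_t\ne J_{t-1}$, or $n$ if there is no such $t$. These are stopping times, and by construction they have the following property:
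\begin{equation}\label{eq:periods}
\text{if }(x,y)\in R^-,\text{ then }I^+=I_{\tau_i}\text{ and }I=I_{\tau_{i+1}}\text{ for some }i.
\end{equation}
At a given point, different rectangles $R$ correspond to different indices $i$.

Consider first the rectangles with $|R^+\cap\Omega|\le|R^+|/2$. For these, the set
\[
E_R=I\times\{y\in J:I^+\times\{y\}\not\subseteq\Omega\}\subseteq\Omega
\]
has measure at least $|R|/4$. The sets $E_R$ are pairwise disjoint. Indeed, suppose that $(x,y)\in E_{R_1}\cap E_{R_2}$, and that $R_1$ has the smaller index in \eqref{eq:periods}. Then the horizontal segment of $R_2^+$ at height $y$ is contained in $R_1^-\subseteq\Omega$, contrary to the definition of $E_{R_2}$. So these rectangles have total area at most $4|\Omega|$.

Let $\G'$ consist of the rectangles that are left, and put $\Omega'=\bigcup_{R\in\G'}R^+$. Then $\Omega'\subseteq\{\M_S\one_\Omega>1/2\}$, so $|\Omega'|\lesssim|\Omega|$. Put $v=u\one_{\Omega'}$ and $v_t=\E_tv$. For $p,q\ge0$ define
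\begin{align*}
\Phi(p)&=(p+\lambda)\log(1+p/\lambda)-p,\\
\Psi(p,q)&=\Phi(q)-\Phi(p)-\Phi'(p)(q-p)=(q+\lambda)\log\frac{q+\lambda}{p+\lambda}-q+p.
\end{align*}
We have $0\le\Phi(p)\le p\log(1+p/\lambda)$. The function $\Psi$ is non-negative and jointly convex. If $p>\lambda$ and $q\le\lambda/2$, then $\Psi(p,q)\ge\Psi(\lambda,\lambda/2)\gtrsim\lambda$.

Let $R\in\G'$, with $|I^+|=2^{-a}$ and $|I|=2^{-b}$. Since $v=u$ on $R^+$, Jensen's inequality and \eqref{eq:drop} give
\[
\av{\Psi(v_a,v_b)}_{R^-}\ge\Psi\bigl(\av u_{R^+},\av u_{R^-}\bigr)\gtrsim\lambda.
\]
Summing over $\G'$ and using \eqref{eq:periods}, we obtain
\[
\lambda\sum_{R\in\G'}|R|\lesssim\sum_i\int_{Q_0}\Psi(v_{\tau_i},v_{\tau_{i+1}}).
\]
By optional stopping, the terms $\Phi'(v_{\tau_i})(v_{\tau_{i+1}}-v_{\tau_i})$ have integral zero. The other terms telescope, so the right side is at most $\int\Phi(v)\le\int_{\Omega'}u\log(1+u/\lambda)$.
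\end{proof}

\subsection{Proof of Theorem \ref{thm:ancestors}}

Write $\Omega=\sh(\mathcal R)$ with $\mathcal R\subseteq\A_\mu$.

\begin{proof}[Proof of \textup{(A.1)}]
For $0\le t\le n+1$, let $\Omega^t$ be the union of the members of $\mathcal R$ of width at most $2^{-t}$. Thus $\Omega^0=\Omega$ and $\Omega^{n+1}=\emptyset$. Put
\[
q_t=\E_t\one_{\Omega^t},\qquad d_t=q_{t+1}-\E_tq_{t+1},\qquad S=q_0+\sum_{t=0}^nd_t^2.
\]
The sets $\Omega^t$ decrease, so $q_t$ is a supermartingale with values in $[0,1]$. In particular $q_{t+1}\le q_t+d_t$. At every point of $\Omega$, some $q_t$ equals $1$. We shall prove that
\begin{equation}\label{eq:three}
\int Sf\le2\mu\int S,\qquad\int S\le3|\Omega|,\qquad|B|\le4e^{-2L}|\Omega|,
\end{equation}
where $B=\Omega\cap\{S\le1/(16L)\}$. These estimates suffice, since they give
\[
\int_\Omega\min(f,e^L\mu)\le e^L\mu|B|+16L\int Sf\le100L\mu|\Omega|.
\]

For the first estimate, fix $I$ of length $2^{-t}$. Let $\mathcal K$ be the set of vertical sides of those members of $\mathcal R$ whose horizontal side is contained in $I$. If $\mathcal K$ is empty, then $q_t$ and $d_t$ vanish on $I\times[0,1)$.

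Otherwise, partition $[0,1)$ into the maximal intervals $J$ that do not strictly contain any member of $\mathcal K$. Each member of $\mathcal K$ either contains $J$ or misses it. So on $I\times J$ the functions $\one_{\Omega^t}$ and $\one_{\Omega^{t+1}}$ do not depend on $y$. Since $d_t$ takes opposite values on the two halves of $I$, both $q_t$ and $d_t^2$ are constant on $I\times J$. Moreover, either $J=[0,1)\in\mathcal K$, or $\widehat J$ contains a member of $\mathcal K$. Hence $I\times J$ or $I\times\widehat J$ belongs to $\A_\mu$, and $\av f_{I\times J}\le2\mu$. The first estimate follows.

For the second, let $p_t=q_t-\E_tq_{t+1}\ge0$. Then $\sum_t\int p_t=\int q_0=|\Omega|$, and
\[
\E_tq_{t+1}^2=(q_t-p_t)^2+d_t^2\ge q_t^2-2p_t+d_t^2.
\]
Integrating and summing over $t$ gives $\sum_t\int d_t^2\le2|\Omega|$.

For the third we use the exponential argument of Chang, Wilson and Wolff \cite{CWW}. Let $\sigma$ be the first $t$ with $q_t>1/4$. The maximal inequality for non-negative supermartingales gives $|\{\sigma<\infty\}|\le4|\Omega|$. On $\{\sigma<\infty\}$ put
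\[
Z_j=\exp\sum_{\sigma\le t<j}\bigl(8Ld_t-32L^2d_t^2\bigr),\qquad j\ge\sigma.
\]
Since $\cosh z\le e^{z^2/2}$, this is a supermartingale that starts from $1$ at time $\sigma$.

At a point of $B$ we have $q_0\le1/16$ and $|d_t|\le1/4$ for all $t$. Hence $1\le\sigma<\infty$ and $q_\sigma\le1/2$. Choose $j>\sigma$ with $q_j=1$. Then $\sum_{\sigma\le t<j}d_t\ge1/2$, and so $Z_j\ge e^{4L-2L}$. The maximal inequality for $Z$ now gives $|B|\le e^{-2L}|\{\sigma<\infty\}|$, which completes the proof of \eqref{eq:three}.
\end{proof}

\begin{proof}[Proof of \textup{(A.2)}]
The argument is of the kind used for Journ\'e's lemma \cite{Journe}. Let $M_1$ and $M_2$ be the horizontal and vertical maximal operators over the intervals of this section. Put
\[
\Omega_1=\{M_1\one_\Omega>\varepsilon\},\qquad\widetilde\Omega=\{M_2\one_{\Omega_1}>\varepsilon\}.
\]
The dyadic weak type inequality gives $|\widetilde\Omega|\le\varepsilon^{-2}|\Omega|$.

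Suppose that $\Omega$ has density greater than $2\varepsilon$ in $I\times J$. Then it has density greater than $\varepsilon$ in $I\times\{y\}$ for a set of $y\in J$ of measure greater than $\varepsilon|J|$. These segments lie in $\Omega_1$, and so $I\times J\subseteq\widetilde\Omega$.

It remains to show that $\Omega_1$ is a $\mu$-set; the same argument with the variables exchanged then applies to $\widetilde\Omega$. Let $\Omega$ have density greater than $\varepsilon$ in $I\times\{y\}$. If this segment lies in a member of $\mathcal R$, there is nothing to prove, because $\Omega\subseteq\Omega_1$. Otherwise, every member of $\mathcal R$ that meets the segment has its horizontal side inside $I$. Let $J$ be the shortest vertical side of such a member. Then $I\times J\in\A_\mu$. Also, $\Omega$ has density greater than $\varepsilon$ in $I\times\{y'\}$ for every $y'\in J$. Hence $I\times\{y\}\subseteq I\times J\subseteq\Omega_1$.
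\end{proof}

\section{Construction of the extremal functions}\label{sec:examples}

\subsection{Coins and windows}

Let $E$ be a finite set with two linear orders. We call its elements \emph{coins}. Let $x_i$ and $y_j$ denote the binary digits of $(x,y)\in Q_0$. If the coin $e$ has rank $i$ in the first order and rank $j$ in the second, its value is
\[
\omega_e=x_i+y_j\pmod2.
\]
With respect to Lebesgue measure $\PP$ on $Q_0$, these values are independent fair bits. A \emph{window} is the intersection of an initial segment of the first order with an initial segment of the second.

Let $R\subseteq Q_0$ be a dyadic rectangle with sides $2^{-i}$ and $2^{-j}$, and let $W$ be the window given by the initial segments of lengths $i$ and $j$. The coins of $W$ are constant on $R$. Each other coin involves a digit that is free on $R$, and different coins involve different digits. So the other coins remain independent and fair on $R$.

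Consequently, for a function $f$ of the coins, averaging over $R$ is the same as conditioning on the values of the coins in $W$. We denote these averages by $\av f_W$ and $\av f_{W,s}$. Our functions will vanish outside $Q_0$. For $f\ge0$ we then have
\[
\M_Sf\ge\max_W\av f_W\qquad\text{on }Q_0.
\]

For a dyadic rectangle $R$ meeting $Q_0$, put $\overline R=R\cap Q_0$ and $\theta_R=|\overline R|/|R|$.

\begin{lemma}\label{lem:tails}
Let $\delta>0$ and let $H\ge0$ be a function on $Q_0$. Suppose that $0\le\kappa_R\le\theta_R^{1+\delta}H$ on $\overline R$ whenever $R$ meets $Q_0$, and that $\kappa_R=0$ otherwise. Then every $\eta$-sparse collection $\mathcal S$ satisfies
\[
\sum_{R\in\mathcal S}\kappa_R|R|\lesssim_\delta\eta^{-1}\int_{Q_0}H.
\]
\end{lemma}

\begin{proof}
Extend $H$ periodically, and on $[0,\infty)^2$ put
\[
\widetilde H(x,y)=\bigl(\max(1,x)\max(1,y)\bigr)^{-1-\delta}H(x,y).
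\]
If $R$ meets $Q_0$, then $\kappa_R\le\widetilde H$ on all of $R$. So the sum is at most
\[
\eta^{-1}\sum_{R\in\mathcal S}\int_{E(R)}\widetilde H\le\eta^{-1}\int\widetilde H\lesssim_\delta\eta^{-1}\int_{Q_0}H.\qedhere
\]
\end{proof}

\subsection{Failure of $(1,s)$ bounds}

Fix $1\le s<\infty$. Let $n=2^l$ and $N=2^k$, where $k$ is even and very large in terms of $n$. Take blocks $X_1,\dots,X_n$ of $l$ coins each, and strings $\Gamma_1,\dots,\Gamma_n$ of $N$ coins each. The first order is
\[
\Gamma_1,\ X_1,\ \Gamma_2,\ X_2,\ \dots,\ \Gamma_n,\ X_n.
\]
The second order lists all the blocks $X_a$ first, and then the concatenated string $\Gamma_1\cdots\Gamma_n$ backwards. Every window meets this concatenated string in a set of consecutive coins.

Let $\tau$ be the first $a$ such that $X_a$ consists of ones, with $\tau=\infty$ if there is none. Let $\rho_a$ be the length of the longest run of ones in $\Gamma_a$. Let $\mathcal E$ be the event that $\tau\le n$ and the following hold:
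\begin{enumerate}
\item[(E.1)] $\rho_\tau\ge k$;
\item[(E.2)] $\rho_a\le k+5+\tau-a$ for every $a\le\tau$;
\item[(E.3)] no string $\Gamma_a$ begins or ends with $k/2$ ones.
\end{enumerate}
Define
\[
f=\sum_{a=1}^nf_a,\qquad f_a=2^{a+N}\one_{\{\tau\ge a,\ \Gamma_a\equiv1\}},\qquad g=2^{-\tau}\one_{\mathcal E}.
\]

\begin{proposition}\label{prop:lower1}
We have $\int\M_Sf\,g\gtrsim N$.
\end{proposition}

\begin{proof}
We first show that $\PP(\mathcal E)\gtrsim1$. We have $\PP(\tau\le n)\ge1-1/e$, and $\tau$ is independent of the strings, so we may condition on $\tau$.

Let $Y$ count the occurrences in $\Gamma_\tau$ of a zero followed by $k$ ones. Then $\E Y=(N-k)2^{-k-1}\ge1/4$. Occurrences at two different positions are either incompatible or independent, so $\E Y^2\le\E Y+(\E Y)^2$. By Cauchy--Schwarz, (E.1) has probability at least $1/5$. By the union bound, (E.2) fails with probability at most $\sum_{h\ge0}N2^{-k-6-h}=1/32$, and (E.3) fails with probability at most $2n2^{-k/2}$. Hence $\PP(\mathcal E)\gtrsim1$ for large $k$.

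At a point of $\mathcal E$, choose $k$ consecutive ones in $\Gamma_\tau$. Together with $X_1,\dots,X_{\tau-1}$ they form a window $W$, and $\av{f_\tau}_W=2^{\tau+k}$. Thus $\M_Sf\cdot g\ge N$ on $\mathcal E$.
\end{proof}

\begin{proposition}\label{prop:upper1}
For every window $W$,
\[
\av f_W\av g_{W,s}\le64Nn^{-1/s}+n2^n\sqrt N.
\]
\end{proposition}

\begin{proof}
We may assume that the values of the coins in $W$ are compatible with $\mathcal E$. Suppose that $W\cap\Gamma_a$ is empty or contains an endpoint of $\Gamma_a$. Then either it contains a zero, or by (E.3) it has fewer than $k/2$ coins. In both cases $\av{f_a}_W\le2^n\sqrt N$. Since $g\le1$, these indices $a$ account for the second term.

There is at most one other index $a$. For it, $W$ consists exactly of $X_1,\dots,X_{a-1}$ and some number $j\ge1$ of consecutive coins of $\Gamma_a$. If $\av{f_a}_W\ne0$, then these $j$ coins are ones, $\tau\ge a$, and $\av{f_a}_W=2^{a+j}$.

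In that case, (E.2) shows that $g$ vanishes unless $\tau-a\ge h_0$, where $h_0=\max(0,j-k-5)$. Given the coins of $W$, each finite value of $\tau$ has probability at most $1/n$. Therefore
\[
\av{g^s}_W\le\frac1n\sum_{h\ge h_0}2^{-(a+h)s}\le\frac2n\,2^{-(a+h_0)s}.
\]
It follows that $\av{f_a}_W\av g_{W,s}\le2^{j-h_0}(2/n)^{1/s}\le64Nn^{-1/s}$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thm:A}]
We have $\av f_R\av g_{R,s}=\theta_R^{1+1/s}\av f_{\overline R}\av g_{\overline R,s}$. By Lemma \ref{lem:tails} and Propositions \ref{prop:lower1} and \ref{prop:upper1}, a $(1,s)$ sparse bound with constants $C,\eta$ would imply
\[
1\lesssim_sC\eta^{-1}\bigl(n^{-1/s}+n2^nN^{-1/2}\bigr).
\]
Letting $k\to\infty$ and then $n\to\infty$ gives a contradiction.
\end{proof}

\subsection{Failure of logarithmic bounds}

Now let $n=4^k$, and consider the complete binary tree of depth $n$. Put $b_t=3$ if $t\in\{1,2,4,8,\dots\}$, and $b_t=1$ otherwise. We assign coins as follows.
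\begin{itemize}
\item Each vertex $v$ of depth $t\ge1$ has a block $B_v$ of $b_t$ coins. The block of the root is empty.
\item Each vertex $v$ that is not a leaf has one further coin $c_v$, its \emph{mark}.
\item Each leaf $v$ has a string $\Gamma_v$ of $n$ coins.
\end{itemize}
Let $T_v$ be the set of coins assigned to $v$ and its descendants. If $v$ has children $v'$ and $v''$, we order $T_v$ recursively by
\[
B_v,\ T_{v'},\ c_v,\ T_{v''}\quad\text{(first order)},\qquad
B_v,\ T_{v''},\ c_v,\ T_{v'}\quad\text{(second order)}.
\]
At a leaf, $B_v$ comes first, and it is followed by $\Gamma_v$, read forwards in the first order and backwards in the second. Each block is listed in the same way in both orders.

Call $v$ \emph{open} if all the blocks on the path from the root to $v$, including $B_v$, consist of ones. The root is always open. The expected number of open vertices of depth $t$ is
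\[
e_t=\prod_{i=1}^t2^{1-b_i}\sim(1+t)^{-2}.
\]
Let $D$ be the greatest depth of an open vertex. The next lemma is a standard survival estimate for branching processes.

\begin{lemma}\label{lem:survival}
We have $\E(1+D)^4\lesssim n$.
\end{lemma}

\begin{proof}
Fix $1\le t\le n$. Let $p_i$ be the probability that a vertex of depth $i\le t$ has an open descendant of depth $t$, given that it is itself open. Then $p_t=1$, and $p_{i-1}=2\xi-\xi^2$ with $\xi=2^{-b_i}p_i$. Hence $1/p_{i-1}\ge1/(2\xi)+1/4$, that is,
\[
\frac1{e_{i-1}p_{i-1}}\ge\frac1{e_ip_i}+\frac1{4e_{i-1}}.
\]
Summing over $i$ gives $\PP(D\ge t)=p_0\lesssim t^{-3}$. Therefore
\[
\E(1+D)^4\lesssim1+\sum_{t=1}^nt^3\,\PP(D\ge t)\lesssim n.\qedhere
\]
\end{proof}

We define two probability distributions for the coins. In both, we choose a leaf $\ell$ uniformly at random and require it to be open. For each vertex on the path to $\ell$ other than the root, we set the first coin in the block of its sibling to $0$. The distributions differ in the following requirements.
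\begin{itemize}
\item Under $\PP_f$, the marks on the path to $\ell$ equal $0$, and $\Gamma_\ell$ consists of ones.
\item Under $\PP_g$, the marks on the path to $\ell$ equal $1$. The string $\Gamma_\ell$ consists of a run of $k$ ones, placed uniformly in one of the $n-k+1$ possible positions, and of zeros elsewhere.
\end{itemize}
All other coins are independent and fair. Let $f$ and $g$ be the densities of $\PP_f$ and $\PP_g$ with respect to $\PP$. Each choice of $\ell$ prescribes at most $6n$ coins, so $f\le2^{6n}$.

The average $\av f_W$ is the ratio of the probabilities that $\PP_f$ and $\PP$ give to the observed values on $W$, and likewise for $g$. Under either $\PP_f$ or $\PP_g$, a vertex $v$ of depth $t$ is open exactly when it lies on the path to $\ell$. This has probability $2^{-t}$, whereas $\PP(v\text{ is open})=2^{-t}e_t$.

\begin{proposition}\label{prop:lower2}
We have $\int\M_Sf\,g\gtrsim n^{5/2}$.
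\end{proposition}

\begin{proof}
At a point where $g\ne0$, the blocks on the path to $\ell$ and the run of ones in $\Gamma_\ell$ form a window $W$. For this window, $\av f_W=2^k/e_n\sim n^{5/2}$. Since $\int g=1$, the estimate follows.
\end{proof}

\begin{proposition}\label{prop:upper2}
Wherever $\av f_W\av g_W\ne0$, we have
\[
\av f_W\ge1\qquad\text{and}\qquad\av f_W\av g_W\lesssim(1+D)^4.
\]
\end{proposition}

\begin{proof}
We descend the tree from the root, maintaining the following property of the current vertex $v$: it is open, and $W$ consists of the blocks on the path to $v$ together with a subset $W'$ of $T_v\setminus B_v$. Let $t$ be the depth of $v$, so that $t\le D$. If $W'$ is empty, both averages equal $1/e_t$, and we are done. Assume from now on that $W'\ne\emptyset$.

Suppose that $v$ is not a leaf. Given that $v$ is open, its mark is $0$ under $\PP_f$ and $1$ under $\PP_g$. Hence $c_v\notin W$. One of the two initial segments defining $W$ therefore ends before $c_v$, and so $W'\subseteq T_w$ for one child $w$ of $v$. In particular, $W'$ contains the first coin of $B_w$. There are two cases.

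If this coin is $0$, then under both distributions $\ell$ lies on the side of the other child. This has conditional probability $1/2$, and it leaves the remaining coins of $T_w$ independent and fair. So both averages equal $1/e_t$.

If this coin is $1$, then $w$ lies on the path to $\ell$, and all the coins of $W\cap B_w$ must be ones. If $B_w\subseteq W$, we pass from $v$ to $w$. Otherwise $W'$ consists of the first $j\le2$ coins of $B_w$, and both averages equal $2^{j-1}/e_t$.

Finally, suppose that we reach a leaf $v$. Then $W'$ consists of $j\ge1$ consecutive coins of $\Gamma_v$. They are all ones because $\av f_W\ne0$, and then $j\le k$ because $\av g_W\ne0$. At most $k-j+1$ positions of the run contain them. Thus
\[
\av f_W=\frac{2^j}{e_n},\qquad
\av f_W\av g_W\le\frac{4^j(k-j+1)}{(n-k+1)\,e_n^2}\le\frac{4^k}{(n-k+1)\,e_n^2}\le\frac2{e_n^2}.
\]
In every case $\av f_W\ge1$, and the product is at most $4e_t^{-2}\lesssim(1+D)^4$.
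\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(ii)]
Given $\varepsilon>0$, choose $C_\varepsilon\ge1$ such that
\[
\phi(t)\le t\bigl(C_\varepsilon+\varepsilon\log^{3/2}(e+t)\bigr)\qquad(t\ge0).
\]
Let $R$ be a dyadic rectangle with $\av f_R\av g_R\ne0$. By Proposition \ref{prop:upper2}, $\av f_R\ge\theta_R$. Put
\[
\beta=C_\varepsilon+\varepsilon\log^{3/2}(e+2^{6n}/\theta_R),\qquad\nu=\beta\av f_R.
\]
Then $f/\nu\le2^{6n}/\theta_R$, so $\av{\phi(f/\nu)}_R\le\beta\av f_R/\nu=1$. Hence $\av f_{R,\phi}\le\beta\av f_R$.

Since $\beta\lesssim(C_\varepsilon+\varepsilon n^{3/2})\theta_R^{-1/2}$, Proposition \ref{prop:upper2} gives
\[
\av f_{R,\phi}\av g_R\lesssim(C_\varepsilon+\varepsilon n^{3/2})\,\theta_R^{3/2}(1+D)^4\qquad\text{on }\overline R.
\]
By Lemmas \ref{lem:tails} and \ref{lem:survival} and Proposition \ref{prop:lower2}, a $(\phi,1)$ sparse bound with constants $C,\eta$ would imply
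\[
n^{5/2}\lesssim C\eta^{-1}(C_\varepsilon+\varepsilon n^{3/2})\,n.
\]
This is false if we first take $\varepsilon$ small and then $n$ large.
\end{proof}

\section{Extensions and open questions}\label{sec:ext}

\subsection{Arbitrary rectangles}

Let $\M$ be the maximal operator over all axis-parallel rectangles in the plane. There are three dyadic grids on $\mathbb R$ such that every interval is contained in an interval of comparable length from one of them; see \cite{LN}. So $\M$ is dominated by a sum of nine dyadic strong maximal operators. Sections \ref{sec:upper} and \ref{sec:cover} apply to each of them without change.

Hence $\M$ has $(\phi_\alpha,1)$ sparse bounds for $\alpha>2$, and $(r,1)$ sparse bounds for $r>1$, over collections of axis-parallel rectangles. By monotone convergence these bounds extend to all measurable $f$ and $g$.

\subsection{A two-weight inequality}

For cubes, Neugebauer \cite{Neugebauer} showed that a power bump on both weights is sufficient for the two-weight maximal inequality. For rectangles, the bump theorems of P\'erez \cite{Perez} and of Liu and Luque \cite{LL} bump one weight and impose a Tauberian condition on the other. Theorem \ref{thm:A} gives the statement with two bumps and no further hypothesis.

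\begin{corollary}
Let $1<p<\infty$ and $t>1$. Let $u,v$ be weights on $\mathbb R^2$ such that
\[
\sup_R\av u_{R,t}\av{v^{1-p'}}_{R,t}^{p-1}<\infty,
\]
where the supremum is over all axis-parallel rectangles. Then $\M$ is bounded from $L^p(v)$ to $L^p(u)$.
\end{corollary}

\begin{proof}
Choose $r>1$ so close to $1$ that $1/q:=1/r-1/(tp')>1/p$. By H\"older's inequality and the hypothesis,
\[
\av{fv^{-1/p}}_{R,r}\av{|g|u^{1/p}}_R\lesssim\av f_{R,q}\av g_{R,(tp)'}.
\]
The $(r,1)$ sparse bound and the disjointness of the sets $E(R)$ give
\[
\int\M(fv^{-1/p})\,|g|u^{1/p}\lesssim\int\M(|f|^q)^{1/q}\,\M(|g|^{(tp)'})^{1/(tp)'}\lesssim\|f\|_p\|g\|_{p'},
\]
because $q<p$ and $(tp)'<p'$.
\end{proof}

\subsection{Higher dimensions and the critical logarithm}

The negative parts of Theorems \ref{thm:A} and \ref{thm:B} hold for the dyadic strong maximal function on $\mathbb R^d$, for every $d\ge2$. As in \cite{BCOR}, one takes the tensor product of $f$ and $g$ with the indicator of $[0,1)^{d-2}$. Averages inside the unit cube depend only on the first two sides of the rectangle, and Lemma \ref{lem:tails} has the same proof.

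Our positive results do not extend in this way. Both arguments in Section \ref{sec:cover} use the fact that two vertical sides are either nested or disjoint.

The exponent $2$ in Theorem \ref{thm:B} comes from one logarithm in (F.2) and one in (A.1). To lower it, one would need to use rectangles with smaller averages whenever both losses occur together. We expect $3/2$ to be the critical value, but have not proved this.

\begin{problem*}
Does $\M_S$ have a $(\phi_\alpha,1)$ sparse bound in the plane for every $\alpha>3/2$? Does it have an $(r,1)$ sparse bound for every $r>1$ when $d\ge3$?
\end{problem*}

\end{document}
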